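# Strict potentialism, omniscience, and large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linnebo's strict potentialist set theory rests on a version of Cantor's domain principle: a property defines a set whenever quantification over its instances behaves classically. Quantification over the universe therefore cannot be classical. I show that how nearly classical it can be is a question about large cardinals. The scale is provided by Bishop's principles of omniscience, stated for the universe of sets. In a full standard model, lesser omniscience makes the height of every stage a Shelah cardinal, and weak omniscience makes it a limit of subcompact cardinals. Conversely, such models exist given, respectively, a 1-extendible cardinal and a measurable subcompact cardinal. With no omniscience, an ineffable cardinal suffices. I also show that every standard model eventually satisfies ZFC and that none is convergent.

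## 1 Introduction

In a note to the *Grundlagen*, Cantor writes:

> The Absolute can only be acknowledged, never known, not even approximately known. (Cantor 1883, note 2)

Elsewhere he maintains that any properly specified domain of variation is a completed set (Cantor 1886). This is his *domain principle*. Together, the two thoughts suggest that our grasp of the universe of sets must fall short of a proper specification. By how much must it fall short?

Strict potentialism makes the question precise. On this view, sets are generated, and truths about them determined, in a process that cannot be completed (Linnebo and Shapiro 2019). Linnebo (2026) bases a theory of Cantorian sets on this idea, using intuitionistic logic and two notions of definiteness. A property $F$ is *intensionally definite* (ID) if $\forall x(Fx\vee\neg Fx)$. It is *extensionally definite* (ED) if, for every ID property $G$,
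$$\exists x(Fx\wedge Gx)\vee\neg\exists x(Fx\wedge Gx).$$
The domain principle becomes
$$\forall F\,\big(\mathrm{ED}(F)\to\exists y\,\forall x(x\in y\leftrightarrow Fx)\big).\tag{DP}$$
I will call the theory SP. Linnebo shows that it yields Replacement and Powerset, and observes that it is inconsistent with classical logic. This leaves us with two questions. What models does SP have? And how much classical reasoning about the universe does it tolerate?

Constructive mathematics has a standard scale for the second question, namely Bishop's three principles of omniscience (see Bridges and Richman 1987, ch. 1). Transposed from the natural numbers to the universe, they say that for all ID properties $F$ and $G$:
$$\exists xFx\vee\neg\exists xFx,\tag{O}$$
$$\forall xFx\vee\neg\forall xFx,\tag{WO}$$
$$\neg(\exists xFx\wedge\exists xGx)\to\neg\exists xFx\vee\neg\exists xGx.\tag{LO}$$
These are *omniscience*, *weak omniscience* and *lesser omniscience*. Each implies the next. The first says that the universe is ED, which SP refutes. The other two look like small concessions to classical logic. The purpose of this article is to show that they act as strong axioms of infinity.

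In a *standard* model, the sets that can be generated from a stage form a rank $V_\kappa$, and $\kappa$ is the *height* of the stage. The model is *full* if every subset of $V_\kappa$ is the extension, at that stage, of some ID property. Precise definitions follow in §2.

**Theorem 1 (Lower bounds).** Let $\kappa$ be the height of any stage of a full standard model of SP.

(a) $\kappa$ is inaccessible.

(b) If the model satisfies (LO), then $\kappa$ is a Shelah cardinal.

(c) If the model satisfies (WO), then $\kappa$ is a limit of subcompact cardinals.

**Theorem 2 (Upper bounds).**

(a) If there is an ineffable cardinal, SP has a full standard model.

(b) If there is a 1-extendible cardinal, SP + (LO) has a full standard model.

(c) If there is a measurable subcompact cardinal, SP + (WO) has a full standard model. This model satisfies De Morgan's law $\neg\varphi\vee\neg\neg\varphi$ and property comprehension for all formulas.

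Each of these models satisfies ZFC, and excluded middle for all formulas without property variables.

The following table displays the resulting hierarchy.

| *principle added* | *every height is* | *a full standard model exists given* |
|---|---|---|
| none | inaccessible | an ineffable cardinal |
| (LO) | Shelah | a 1-extendible cardinal |
| (WO) | a limit of subcompacts | a measurable subcompact cardinal |
| (O) | inconsistent | — |

The rows do not overlap. Ineffable cardinals are compatible with $V=L$ (Devlin 1984, ch. VII). A Shelah cardinal is measurable and a limit of Woodin cardinals (Kanamori 2003, §26), so it implies projective determinacy (Martin and Steel 1989). And subcompactness is stronger than 1-extendibility.

We can also say what happens without fullness. A model is *convergent* if any two extensions of a stage have a common extension.

**Theorem 3.**

(a) In a standard model of SP, every stage has an extension $u$ such that $V_{\kappa_w}\models\mathrm{ZFC}$ for all $w\geq u$, where $\kappa_w$ is the height of $w$.

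(b) No standard model of SP is convergent.

(c) An inaccessible cardinal suffices for a standard model of SP + (LO), and a measurable cardinal for one of SP + (WO).

Let me indicate the closest earlier work. Semi-intuitionistic set theories have mainly been studied by realizability and functional interpretation; see Rathjen (2016) and the references there. In standard models, (DP) yields a form of the set existence scheme of Ackermann (1956), and the proof of Theorem 3(a) adapts the argument of Reinhardt (1970) that this scheme gives Replacement. Koellner (2009) shows that a wide range of traditional reflection principles are either inconsistent or too weak to contradict $V=L$. Reinhardt (1974), Welch and Horsten (2016), and Roberts (2017) obtain larger cardinals by postulating elementarity between the universe with its classes and some other structure. My notion of fullness corresponds to a standardness condition in Roberts's principle. In the present setting, however, no elementarity is postulated. It is derived from (DP) and a fragment of excluded middle.

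There is also a topological precedent. By a theorem of Isbell, an extremally disconnected P-space of non-measurable cardinality is discrete (Gillman and Jerison 1960, 12H). Bezhanishvili et al. (2021) connect measurability with modal logic in a related way. Finally, my use of elementary submodels goes back to Magidor (1971).

I begin with the models and the basic consequences of (DP) (§2). The lower bounds are then proved, first for lesser omniscience (§3) and then for weak omniscience (§4). The upper bounds require two different constructions (§§5–6). The metatheory is ZFC throughout.

## 2 Standard models of strict potentialist set theory

### 2.1 The theory

Linnebo's theory (2026, §11) has variables for objects, pluralities and properties. I consider its pure version, where there are no urelements and the natural numbers are the finite ordinals. Since pluralities and sets correspond exactly, plural variables can be read as set variables. Relations are coded as properties of ordered pairs, and $\langle x,y\rangle$ is allowed as a term. The logic is intuitionistic, and SP has the following axioms:

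1. Extensionality, the existence of $\omega$, and the scheme of $\in$-induction.
2. The decidability of $\in$ and $=$. Further, if $\varphi(x)\vee\neg\varphi(x)$ for all $x\in a$, then $(\exists x\in a)\varphi\vee\neg(\exists x\in a)\varphi$; and likewise with $\subseteq$ in place of $\in$.
3. Choice: if each $x\in a$ bears $\psi$ to some $y\in b$, and distinct objects never bear $\psi$ to the same $y$, then some set contains exactly one such $y$ for each $x\in a$.
4. Comprehension: $\exists F\,\forall x(Fx\leftrightarrow\varphi(x))$, where $\varphi$ has no property quantifiers but may have parameters of both sorts.
5. (DP).

Linnebo does not fix a comprehension scheme for properties. Theorems 1, 3(a) and 3(b) apply a fortiori to any scheme stronger than (4).

### 2.2 Stages

**Definition 1.** A *standard structure* consists of a non-empty preordered set of *stages* and, for each stage $w$:

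- a limit ordinal $\kappa_w>\omega$, the *height* of $w$;
- a non-empty set $P_w$ of *properties*;
- for each $F\in P_w$, an *extension* $F_w\subseteq V_{\kappa_w}$.

When $w\leq v$ we require $\kappa_w\leq\kappa_v$, $P_w\subseteq P_v$ and $F_w\subseteq F_v$. Forcing is defined by the usual Kripke clauses, with domains $V_{\kappa_w}$ and $P_w$ and with real membership and identity. A *standard model* of a theory is a standard structure all of whose stages force the theory. It is *full* if, for each $w$ and each $A\subseteq V_{\kappa_w}$, some $F\in P_w$ is ID at $w$ and has $F_w=A$.

This is Linnebo's potentialist Kripke semantics with the modality of generation switched off. His models have two accessibility relations, G for generation and D for determination, and his standardness assumption is that the plural variables at a world range over all pluralities from its domain. Attach to each world the union of the domains of its G-extensions. His clauses then become the usual Kripke clauses for these enlarged domains. Standardness makes every collection of members of a set a set. Since SP provides transitive closures, power sets and the cumulative hierarchy, each enlarged domain is then well-founded and isomorphic to a rank.

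Conversely, a standard structure yields a bimodal model with worlds $(w,\alpha)$, for $0<\alpha<\kappa_w$, and domains $V_\alpha$. A G-step may increase $\alpha$, and a D-step may increase both coordinates.

Fullness extends the standardness assumption to ID properties. It concerns only their extensions at the present stage and says nothing about how they apply to later objects.

Axioms (1)–(3) hold in every standard structure. Indeed, membership is well-founded and sets gain neither members nor subsets. For (3), choose for each $x\in a$ a witness forced at the given stage. Thus, to build a model we need only check Comprehension and (DP).

### 2.3 Local formulas

Call a formula *local* if it has no property quantifiers and all its quantifiers are bounded by $\in$ or $\subseteq$. A *level* is a set of the form $V_\alpha$. Being a level is local: $r$ is a level iff there is $h\subseteq r$ such that each $s\in h\cup\{r\}$ consists of exactly the subsets of members of $h\cap s$ (see Button 2021). Any first-order statement about a level $r$ is local in $r$.

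If $F$ is ID at $w$, then $F_v\cap V_{\kappa_w}=F_w$ for all $v\geq w$. An induction on formulas therefore gives:

**Lemma 1 (Locality).** Let $\theta$ be a local sentence with parameters from $w$, its property parameters being ID at $w$. Then $\theta$ has the same classical truth value in all the structures $(V_{\kappa_v},\in,\vec F_v)$ with $v\geq w$. The stage $w$ forces $\theta$ or $\neg\theta$ according to this value.

Henceforth the property parameters of local formulas are always assumed to be ID. In a model of SP, such formulas define ID properties. An *existential statement* is one of the form $\exists\vec x\,\theta$ with $\theta$ local. It is forced at a stage iff it is true there. It is also equivalent to $\exists zHz$ for an ID property $H$, namely $(\exists\vec x\in z)\theta$. So (LO) applies to any two existential statements. And (WO), applied to the complement of $H$, yields $\neg\sigma\vee\neg\neg\sigma$ for every existential statement $\sigma$.

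### 2.4 The domain principle as Ackermann's scheme

Fix a standard model of SP. The next lemma says that a property which cannot gain instances already defines a set. The property is not assumed to be ID.

**Lemma 2.** If $F\in P_w$ and $F_v=F_w$ for all $v\geq w$, then $F_w\in V_{\kappa_w}$.

*Proof.* Let $G$ be ID at $v\geq w$. If no member of $F_w$ is in $G_v$, then none enters $G$ later. So $v$ forces $\exists x(Fx\wedge Gx)$ or its negation. Hence $w$ forces $\mathrm{ED}(F)$, and (DP) applies. $\dashv$

*Proof of Theorem 1(a).* Let $\kappa=\kappa_w$. It suffices to show that there is no cofinal map $f:a\to\kappa$ with $a\in V_\kappa$. Given such a map, use fullness to choose $F$, ID at $w$, with $F_w=f$. Consider the property of being a level $r$ such that $(\exists x\in a)(\forall y\in r)\neg F\langle x,y\rangle$. It holds of every level in $V_\kappa$ and never holds of a level that includes $V_\kappa$. This contradicts Lemma 2. $\dashv$

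*Proof of Theorem 3(a).* Let $\lambda_w$ be the supremum of the heights of the extensions of $w$. Above the given stage, choose $u$ with $\lambda=\lambda_u$ least. Then $\lambda_w=\lambda$ for all $w\geq u$. Write the formulas of first-order set theory using only $\neg$, $\wedge$ and $\forall$. By induction, a stage $w\geq u$ forces such a formula iff it is true in $V_\lambda$.

Fix $w\geq u$, put $\kappa=\kappa_w$, and let "definable" mean definable in $V_\lambda$ with parameters from $V_\kappa$. By Comprehension and Lemma 2, every definable subset of $V_\kappa$ belongs to $V_\kappa$. So $\kappa<\lambda$, and $\kappa$ is not definable. Let $\mu$ be the least definable ordinal above $\kappa$, or $\lambda$ if there is none.

Suppose $V_\mu\models\exists y\,\theta(y,\vec a)$ with $\vec a\in V_\kappa$. The least rank of a witness is a definable ordinal below $\mu$, hence below $\kappa$. By the Tarski–Vaught test, $V_\kappa\prec V_\mu$. As $\kappa<\mu$, this implies $V_\kappa\models\mathrm{ZFC}$ (Montague and Vaught 1959). $\dashv$

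## 3 Lesser omniscience and Shelah cardinals

A cardinal $\kappa$ is *Shelah* if, for every $f:\kappa\to\kappa$, there is an elementary embedding $j:V\to N$ into a transitive class, with critical point $\kappa$, such that $V_{j(f)(\kappa)}\subseteq N$.

Fix a full standard model of SP + (LO) and a stage $w$ of height $\kappa$. Each $A\subseteq V_\kappa$ is the extension of many ID properties, and these may disagree about later objects. We will find a later stage at which they continue to agree well beyond $\kappa$.

### 3.1 The first disagreement

Call $H\in P_w$ *silent* if it is ID at $w$ and $H_w=\emptyset$. For $v\geq w$, let $\rho_H(v)$ be the least rank of a member of $H_v$, or $\infty$ if there is none.

**Lemma 3.** There is a silent $M$ such that $\rho_M(v)\leq\rho_H(v)$ for all silent $H$ and all $v\geq w$.

*Proof.* Choose a silent $M$ and $v_0\geq w$ with $\rho_M(v_0)$ as small as possible. If this value is $\infty$, we are done. Otherwise, given a silent $H$, consider two existential statements:

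(i) some level has a subset in $M$ and no member in $H$;

(ii) some level has a member in $H$ and no member in $M$.

At a stage $v$, (i) says that $\rho_M(v)$ is an ordinal and $\rho_M(v)\leq\rho_H(v)$, while (ii) says that $\rho_H(v)<\rho_M(v)$. No stage forces both. So by (LO), $w$ forces the negation of one of them. Since (i) holds at $v_0$, it is (ii) that $w$ refutes. $\dashv$

**Lemma 4.** Let $f:\kappa\to\kappa$. There is an ordinal $\eta>\kappa$ of uncountable cofinality and a map $A\mapsto A^\uparrow$ from subsets of $V_\kappa$ to subsets of $V_\eta$ with the following properties.

(a) *Transfer.* If $\theta$ is local, with set parameters from $V_\kappa$, and $(V_\kappa,\vec A)\models\forall\vec x\,\theta$, then $(V_\eta,\vec A^\uparrow)\models\forall\vec x\,\theta$.

(b) $\langle\kappa,\gamma\rangle\in f^\uparrow$ for some $\gamma\in V_\eta$.

*Proof.* Let $M$ be as in Lemma 3, and let $F$ be ID at $w$ with $F_w=f$. Call a level *long* if its height is a limit ordinal of uncountable cofinality. This is a local notion, since an $\omega$-sequence from a limit level is a subset of that level. Let $K$ be the property of being an ordinal $\alpha$ such that

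> for each $\beta\leq\alpha$ there is a long level that has no member in $M$ and contains both $\beta$ and some $\gamma$ with $F\langle\beta,\gamma\rangle$.

A stage forces $K\alpha$ iff this condition is true there. As $\kappa$ is inaccessible, $K_w=\kappa$. By Lemma 2, some $K_v$ with $v\geq w$ contains an ordinal $\geq\kappa$. Taking $\beta=\kappa$, we obtain a long level $V_\eta\in V_{\kappa_v}$ that is disjoint from $M_v$ and contains $\kappa$ and some $\gamma$ with $\langle\kappa,\gamma\rangle\in F_v$. By Lemma 3, no silent property has an instance in $V_\eta$ at $v$.

For $A\subseteq V_\kappa$, choose $G$, ID at $w$, with $G_w=A$, and put $A^\uparrow=G_v\cap V_\eta$. The choice does not matter, because the symmetric difference of two candidates is silent. This gives (b). For (a), observe that the property of $z$ defined by $(\exists\vec x\in z)\neg\theta$ is silent. $\dashv$

### 3.2 The embedding

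*Proof of Theorem 1(b).* Given $f$, take $\eta$ and $A\mapsto A^\uparrow$ from Lemma 4. We carry out the usual extender ultrapower construction. Consider pairs $(a,g)$, where $a\in V_\eta$ and $g$ is a function with domain $V_\kappa$. Put
$$(a,g)\mathrel{\varepsilon}(b,h)\quad\text{iff}\quad\langle a,b\rangle\in\{\langle x,y\rangle\in V_\kappa:g(x)\in h(y)\}^\uparrow,$$
and define equality analogously. By Transfer, $\uparrow$ commutes with the Boolean operations and with permuting, identifying and adding coordinates. So Łoś's theorem holds: $\varphi$ is true of $(a_1,g_1),\dots,(a_n,g_n)$ iff
$$\langle a_1,\dots,a_n\rangle\in\{\langle x_1,\dots,x_n\rangle:\varphi(g_1(x_1),\dots,g_n(x_n))\}^\uparrow .$$
In the existential step, we choose witnesses by a function $k$ of $\langle x_1,\dots,x_n\rangle$ and use the pair $(\langle a_1,\dots,a_n\rangle,k)$.

The ultrapower is well-founded. For suppose $(a_{n+1},g_{n+1})\mathrel{\varepsilon}(a_n,g_n)$ for all $n$, and let
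$$R=\{\langle n,x,y\rangle\in V_\kappa:n<\omega,\ g_{n+1}(y)\in g_n(x)\}.$$
No $\omega$-sequence $s\in V_\kappa$ has $\langle n,s_n,s_{n+1}\rangle\in R$ for all $n$. By Transfer, the same goes for $V_\eta$ and $R^\uparrow$. Transfer also shows that the $n$th section of $R^\uparrow$ is the lift of the $n$th section of $R$. Hence $\langle a_n:n<\omega\rangle$ is such a sequence for $R^\uparrow$, and it lies in $V_\eta$ because $\eta$ has uncountable cofinality. This is a contradiction.

As usual, the ultrapower is set-like. Let $N$ be its transitive collapse and $j:V\to N$ the embedding given by the constant functions.

We show by induction on $a\in V_\eta$ that $(a,\mathrm{id})$ represents $a$. If $c\in a$, then $(c,\mathrm{id})\mathrel{\varepsilon}(a,\mathrm{id})$ by Transfer. Conversely, suppose $(b,g)\mathrel{\varepsilon}(a,\mathrm{id})$. Transfer the statement that $g(y)\in x$ implies $(\exists z\in x)\,g(y)=z$, treating $g(y)\in x$ and $g(y)=z$ as relations on $V_\kappa$. This yields $c\in a$ such that $(b,g)$ equals $(c,\mathrm{id})$.

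It follows that $V_\eta\subseteq N$ and that $j(A)\cap V_\eta=A^\uparrow$ for all $A\subseteq V_\kappa$. By Transfer, $\alpha^\uparrow=\alpha$ for $\alpha<\kappa$, whereas $\kappa^\uparrow=\eta$. So $j$ has critical point $\kappa$. Finally, Lemma 4(b) gives $j(f)(\kappa)<\eta$, whence $V_{j(f)(\kappa)}\subseteq N$. $\dashv$

## 4 Weak omniscience and subcompact cardinals

Throughout this section we work in a standard model of SP + (WO). Fullness is not assumed until §4.4. The guiding idea is that (WO) allows a stage to refer to sets it cannot yet generate and to settle local questions about them in advance.

### 4.1 Names

**Definition 2.** A *name at $w$* is a property $N$, ID at $w$, such that $N_v$ has at most one member for each $v\geq w$, and each $v\geq w$ has an extension at which $N$ has an instance. If $N_v\neq\emptyset$, we say that $v$ *realizes* $N$, and we call the member $N^v$ of $N_v$ its *value*.

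Every member of $V_{\kappa_w}$ has a name at $w$. Any finitely many names at $w$ are jointly realized above any given $v\geq w$. And since names are ID, if $w\leq v\leq v'$ and $N^{v'}\in V_{\kappa_v}$, then $v$ already realizes $N$.

**Lemma 5.** Let $\vec N=N_1,\dots,N_k$ be names at $w$, and let $\theta$ be local with parameters from $w$.

(a) The truth value of $\theta(\vec N^v)$ is the same at all $v\geq w$ that realize $\vec N$.

(b) There is $G$, ID at $w$, such that $G_v=\{y\in V_{\kappa_v}:\theta(y,\vec N^v)\}$ whenever $v\geq w$ realizes $\vec N$.

(c) Suppose $v\geq w$ realizes $\vec N$ and exactly one $y\subseteq N_1^v$ satisfies $\theta(y,\vec N^v)$. Then this $y$ is the value at $v$ of a name at $w$.

*Proof.* Let $\sigma$ be the existential statement $\exists\vec x\,(N_1x_1\wedge\dots\wedge N_kx_k\wedge\theta)$.

(a) By (WO), $w$ forces $\neg\sigma$ or $\neg\neg\sigma$. In the first case, $\theta(\vec N^v)$ is false at every realizing stage. In the second, every realizing stage has an extension that forces $\sigma$. The values of the names are the same there, so $\theta(\vec N^v)$ is true by Locality.

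(b) Let $G$ be defined by $\neg\neg\sigma(y)$. It is ID by (WO), and it has the stated extensions by Locality.

(c) Apply (b) to the formula $y\subseteq x_1\wedge\theta$. By (a), the resulting $G$ has exactly one instance at every stage that realizes $\vec N$. So $G$ is a name at $w$. $\dashv$

### 4.2 Markers

A *marker at $w$* is a name at $w$, not realized at $w$, whose values are levels. These levels have height at least $\kappa_w$.

**Lemma 6.** If $w$ has a marker, then it has a marker $M$ such that, whenever $v\geq w$ realizes $M$ with value $V_\mu$:

(a) every name at $w$ whose value at $v$ lies in $V_\mu$ is realized at $w$;

(b) $(V_{\kappa_w},\in,\vec F_w)\prec(V_\mu,\in,\vec F_v\cap V_\mu)$ for all $\vec F$ that are ID at $w$.

We call such an $M$ a *first* marker.

*Proof.* Fix $v_0\geq w$ realizing some marker at $w$. Among the markers at $w$ that $v_0$ realizes, let $M$ have the least value.

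(a) Let $N$ be a name at $w$ with $N^v\in M^v$. Choose $v_1\geq v_0$ realizing $N$. By Lemma 5(a), $N^{v_1}\in M^{v_1}=M^{v_0}$. By Lemma 5(c), the least level that includes $N^{v_1}$ is the value at $v_1$ of a name $N'$ at $w$. All values of $N'$ are levels, by Lemma 5(a). Its value at $v_1$ belongs to $M^{v_0}$, so $v_0$ realizes $N'$. By the choice of $M$, then, $N'$ is not a marker, and so it is realized at $w$. Hence $N^{v_1}\in V_{\kappa_w}$, and $w$ realizes $N$.

(b) Suppose the larger structure satisfies $\exists y\,\theta(y,\vec a)$, where $\vec a\in V_{\kappa_w}$. The least level that includes a witness belongs to $V_\mu$ and is locally definable from $V_\mu$, $\vec a$ and $\vec F$. By Lemma 5(c) and (a), this level lies in $V_{\kappa_w}$. So a witness lies there too, and the Tarski–Vaught test applies. $\dashv$

The domain principle now ensures that a marker can always be undercut at a later stage.

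**Lemma 7 (Descent).**

(a) Every stage has an extension with a marker.

(b) Let $M$ be a marker at $w$. There is $w'\geq w$ at which $M$ is still a marker, and a marker $N$ at $w'$, such that $N^v\in M^v$ whenever $v\geq w'$ realizes both.

*Proof.* Suppose $F$ is ID at $w$ and $F_w=V_{\kappa_w}$. By (DP), $w$ does not force $\mathrm{ED}(F)$. So there are $w'\geq w$ and $H$, ID at $w'$, such that $w'$ forces neither $\exists x(Fx\wedge Hx)$ nor its negation. By (WO), $w'$ forces the double negation. Let $N$ be the property of being the least level that has a subset $x$ with $Fx\wedge Hx$. This definition is local, and $N$ is a marker at $w'$.

For (a), let $F$ be the universal property. For (b), use Lemma 5(b) to obtain $F$, ID at $w$, with $F_v=M^v$ whenever $v\geq w$ realizes $M$. Every value of $M$ includes $V_{\kappa_w}$, so $F_w=V_{\kappa_w}$. If $v\geq w'$ realizes both $M$ and $N$, then $N^v$ is the least level including a certain member of $M^v$, so $N^v\in M^v$. Finally, $w'$ does not realize $M$, since it would then realize $N$. $\dashv$

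### 4.3 The question of convergence

*Proof of Theorem 3(b).* A convergent model satisfies (WO). For if an ID property at $w$ has a counterexample at some extension of $w$, then every extension of $w$ can be extended to contain that counterexample.

By Lemma 7 there are stages $w_0\leq w_1\leq\dots$ and markers $M_i$ at $w_i$ such that $M_{i+1}^v\in M_i^v$ whenever $v\geq w_{i+1}$ realizes both. By convergence, $M_i$ has the same value at all stages above $w_i$ that realize it. These values form an infinite $\in$-descending sequence, which is impossible. $\dashv$

Linnebo declines to assume convergence for the modality of determination, citing free choice sequences. One might have hoped to recover it for Cantorian sets, which are generated deterministically. We now see that the domain principle rules this out. By Theorem 2(c), however, De Morgan's law, which is the characteristic logical consequence of convergence, can be retained.

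### 4.4 Subcompactness

Following Jensen, we call a cardinal $\delta$ *subcompact* if, for every $B\subseteq H_{\delta^+}$, there are a cardinal $\kappa<\delta$, a set $A\subseteq H_{\kappa^+}$, and an elementary embedding
$$\pi:(H_{\kappa^+},\in,A)\to(H_{\delta^+},\in,B)$$
with critical point $\kappa$. Every $2^\delta$-supercompact $\delta$ is both subcompact and measurable (see Brooke-Taylor and Friedman 2013). Any level whose height is a limit cardinal is correct about which of its cardinals are subcompact.

*Proof of Theorem 1(c).* Assume the model is full. Consider first a stage $w_0$ that has a marker.

*Step 1: three markers.* Let $M_0$ be a first marker at $w_0$. Apply Lemma 7(b) to $M_0$, obtaining $w_1\geq w_0$ and a marker $N_1$ at $w_1$. Let $M_1$ be a first marker at $w_1$. Apply Lemma 7(b) to $M_1$, obtaining $w_2\geq w_1$ and a marker $N_2$ at $w_2$. Choose $v\geq w_2$ realizing all four names. Write $\kappa_i$ for the height of $w_i$, and $V_{\mu_0}$ and $V_{\mu_1}$ for the values of $M_0$ and $M_1$.

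By Lemma 6(a), $M_1^v\subseteq N_1^v$. Moreover, $N_1^v\in M_0^v$ and $V_{\kappa_2}\subseteq N_2^v\in M_1^v$. Therefore
$$\kappa_0\leq\kappa_1<\mu_1<\mu_0 .$$
By fullness, choose $R$, ID at $w_0$, whose extension at $w_0$ is a choice function for the non-empty members of $V_{\kappa_0}$. Since $\kappa_0$ is inaccessible, Lemma 6(b) shows that $V_{\mu_0}\models\mathrm{ZFC}$ and that $R_v\cap V_{\mu_0}$ is a choice function for the non-empty members of $V_{\mu_0}$.

*Step 2: an elementary submodel.* Let $X$ consist of those members of $V_{\mu_0}$ that are values at $v$ of names at $w_1$. I claim that $X\prec V_{\mu_0}$.

Suppose $V_{\mu_0}\models\exists y\,\theta(y,\vec a)$ with $\vec a\in X$. Let $y$ be the object that $R$ selects from the set of witnesses of least rank. Then $y\subseteq V_{\mu_0}$, and $y$ is locally definable from $R$, $\vec a$ and $V_{\mu_0}=M_0^v$. By Lemma 5(c), applied at $w_1$, we have $y\in X$. This proves the claim.

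We have $V_{\mu_1}\in X$, and hence $\mu_1\in X$. By Lemma 6(a), applied to $M_1$,
$$X\cap V_{\mu_1}=V_{\kappa_1}.$$
Next, let $A\subseteq\kappa_1$. By fullness, $A=F_{w_1}$ for some $F$ that is ID at $w_1$. By Lemma 5(c), the set $F_v\cap V_{\mu_1}$ belongs to $X$. Its intersection with $X$ is $A$.

*Step 3: $\mu_1$ is subcompact.* Let $\pi:\bar X\to V_{\mu_0}$ be the inverse of the transitive collapse of $X$. By Step 2, $\pi$ has critical point $\kappa_1$, $\pi(\kappa_1)=\mu_1$, and every subset of $\kappa_1$ belongs to $\bar X$. Since $\bar X$ is a transitive model of ZFC, its $H_{\kappa_1^+}$ is the real one. Also $\mu_1$ is a cardinal, and $\pi(H_{\kappa_1^+})=H_{\mu_1^+}$.

Suppose $\mu_1$ is not subcompact. Then $V_{\mu_0}$ contains a counterexample $B\subseteq H_{\mu_1^+}$ and recognizes it as such. By elementarity we may take $B\in X$. But then $\pi$ restricts to an elementary embedding
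$$(H_{\kappa_1^+},\in,\pi^{-1}(B))\to(H_{\mu_1^+},\in,B)$$
with critical point $\kappa_1$. So $B$ is not a counterexample after all.

Thus $V_{\mu_0}$ contains a subcompact cardinal above $\kappa_0$. As $V_{\kappa_0}\prec V_{\mu_0}$, it follows that $\kappa_0$ is a limit of subcompact cardinals.

*Step 4: arbitrary stages.* Let $w$ be any stage and $\alpha<\kappa_w$. Let $N$ be the property of being the least level $V_\beta$ such that $\beta$ is a limit cardinal and there is a subcompact cardinal between $\alpha$ and $\beta$. This definition is local. By Lemma 7(a) and Steps 1–3, every extension of $w$ has an extension where $N$ has an instance. So $N$ is a name at $w$. If $w$ realizes $N$, there is a subcompact cardinal between $\alpha$ and $\kappa_w$. If not, $N$ is a marker at $w$, and Steps 1–3 apply to $w$ itself, with the same conclusion. $\dashv$

## 5 Models from fans

I turn to the upper bounds. In the first construction, each stage has *quiet* successors, where its properties continue as elementarity would suggest. It also has one *noisy* successor, where they may behave unpredictably.

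### 5.1 The construction

Let $\delta$ be inaccessible. A *class* is a subset of $V_\delta$, and its *trace* on $\kappa<\delta$ is its intersection with $V_\kappa$. A set is *small* if its size is less than $\delta$. A small family $\mathcal X$ of classes *reflects to $\kappa$* if:

- $\mathcal X$ contains every class that is first-order definable over $V_\delta$ with predicates from $\mathcal X$ and parameters from $V_\kappa$;
- every non-empty member of $\mathcal X$ meets $V_\kappa$.

In that case $(V_\kappa,\vec B\cap V_\kappa)\prec(V_\delta,\vec B)$ for all $\vec B\in\mathcal X$. For any small family $\mathcal C$, there is a club of $\kappa$ such that the closure of $\mathcal C$ under definability with parameters from $V_\kappa$ reflects to $\kappa$.

**Definition 3.** A *fan over $\kappa$* is a system $(\mathcal X_e)_{e\in E}$ of families that reflect to $\kappa$, indexed by a small non-empty directed set. It *extends* $\mathcal C$ if every $\mathcal X_e$ includes $\mathcal C$. It is *full* if each $A\subseteq V_\kappa$ is the trace of a member of $\mathcal X_e$ for all sufficiently large $e$.

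**Lemma 8.** Suppose every small family is extended by a fan. Then SP has a standard model in which a formula without property variables is forced iff it is true in $V_\delta$. If the fans can be chosen full, the model is full. If they are chosen with one-element index sets, the model satisfies (LO).

*Proof.* Put $\mathcal C_0=\emptyset$. Given $\mathcal C_n$, choose a fan $(\mathcal X^n_e)_{e\in E_n}$, over some $\kappa_n$, that extends it. Let $\mathcal C_{n+1}$ be a small family that includes every $\mathcal X^n_e$, contains all subsets of $V_{\kappa_n}$, and is closed under definability with parameters from $V_{\kappa_n}$. Then $\{\kappa_n\}\in\mathcal C_{n+1}$, so $\kappa_n<\kappa_{n+1}$.

The stages are the finite sequences $w$ with $w(i)\in E_i\cup\{*\}$, ordered by extension. Here $*$ is a new symbol that marks the noisy successor. A stage $w$ of length $n$ has height $\kappa_n$. A property *born at* such a $w$ is a tuple $F=(w,A,(B_o)_{o\in E_n\cup\{*\}})$ such that:

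- $B_o\in\mathcal C_{n+1}$ and $A\subseteq B_o\cap V_{\kappa_n}$ for every $o$;
- $B_e\in\mathcal X^n_e$ for all sufficiently large $e\in E_n$.

Put $F_w=A$. If $v$ properly extends $w$, put $F_v=B_{v(n)}\cap V_{\kappa_v}$, and say that $F$ is *settled* at $v$ with class $B_{v(n)}$. Observe that $F$ is ID at $w$ iff every $B_o$ has trace $A$ on $\kappa_n$.

Let $P_w$ consist of the properties born at or below $w$. A property settled at $w$ with class $B$ has $B\in\mathcal C_n$. From $w$ onward it agrees with the tuple $(w,B\cap V_{\kappa_n},(B)_o)$. So when working at $w$, we may treat all parameters as born at $w$.

An induction on formulas establishes:

> (†) If $\varphi$ has no property quantifiers and its property parameters are settled at $v$, then $v$ forces $\varphi$ iff $\varphi$ is true in $V_\delta$ of the corresponding classes.

The quantifier steps use the elementarity of $V_{\kappa_v}$ in $V_\delta$ with respect to these classes. In particular, (†) covers all formulas without property variables.

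*Comprehension.* Let $\varphi(x)$ have parameters from $w$. Let $A=\{x\in V_{\kappa_n}:w\Vdash\varphi(x)\}$. Let $B_o$ be the class that $\varphi$ defines over $V_\delta$ when each property parameter is replaced by its $o$-component. By persistence and (†), $A\subseteq B_o$. Since there are only finitely many parameters and $E_n$ is directed, $B_e\in\mathcal X^n_e$ for all large $e$. So $(w,A,(B_o))$ is a property, and by (†) it is the required one.

*The domain principle.* Suppose $w$ forces $\mathrm{ED}(F)$, where $F=(w,A,(B_o))$. Assume for contradiction that $A\notin V_{\kappa_n}$. Choose $e$ with $B_e\in\mathcal X^n_e$. The trace of $B_e$ has unbounded rank in $V_{\kappa_n}$, so $B_e$ has unbounded rank in $V_\delta$.

Let $v=w^\frown e$. Let $H$ be born at $v$ with $*$-component $V_\delta\setminus V_{\kappa_{n+1}}$ and all other components empty. Then $H$ is ID at $v$. The statement $\exists x(Fx\wedge Hx)$ is not forced at $v$, but by (†) it is forced at $v^\frown *$. This contradicts $\mathrm{ED}(F)$.

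So $A\in V_{\kappa_n}$. Now apply $\mathrm{ED}(F)$ to the ID property of not belonging to $A$. Since $w$ does not force $\exists x(Fx\wedge x\notin A)$, it forces the negation. Hence $w$ forces $\forall x(x\in A\leftrightarrow Fx)$.

*Fullness.* Given $A\subseteq V_{\kappa_n}$, let $B_e$ be a member of $\mathcal X^n_e$ with trace $A$ whenever there is one, and let all remaining components be $A$. If the fan is full, this is an ID property with extension $A$ at $w$.

*Lesser omniscience.* Suppose $E_n=\{e\}$. Let $F=(w,A,(B_e,B_*))$ be ID at $w$, and suppose $w$ does not force $\neg\exists xFx$. Then $B_e$ or $B_*$ is non-empty. If $B_e$ is non-empty, it meets $V_{\kappa_n}$, so $A$ and hence $B_*$ are non-empty. In either case, $w^\frown *$ forces $\exists xFx$. Thus any two such statements that $w$ does not refute hold together at $w^\frown *$. This gives (LO). $\dashv$

### 5.2 Finding fans

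If $\delta$ is inaccessible, the remark about clubs provides one-element fans. This proves the first half of Theorem 3(c).

An inaccessible $\delta$ is *ineffable* if, for any choice of sets $A_\kappa\subseteq V_\kappa$ for $\kappa<\delta$, some class has trace $A_\kappa$ on $\kappa$ for stationarily many $\kappa$.

*Proof of Theorem 2(a).* Let $\delta$ be ineffable and $\mathcal C$ small. I claim that there is a limit ordinal $\kappa$ such that each $A\subseteq V_\kappa$ is the trace of a member of some family that includes $\mathcal C$ and reflects to $\kappa$.

Otherwise, choose a counterexample $A_\kappa$ for each limit $\kappa<\delta$. Let $B$ have trace $A_\kappa$ on $\kappa$ for stationarily many $\kappa$. One of these $\kappa$ lies in the club associated with $\mathcal C\cup\{B\}$, and then $A_\kappa$ is no counterexample.

Finitely many subsets of $V_\kappa$ can be coded as the sections of a single one. So the claim yields a full fan extending $\mathcal C$, indexed by the finite sets of subsets of $V_\kappa$ under inclusion. Now apply Lemma 8. $\dashv$

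A cardinal $\delta$ is *1-extendible* if there is an elementary embedding $j:V_{\delta+1}\to V_{\mu+1}$ with critical point $\delta$. Both $\delta$ and $\mu=j(\delta)$ are then inaccessible.

*Proof of Theorem 2(b).* Code a small family $\mathcal C=\{C_i:i<\gamma\}$ as the sections of a class $C$. Consider the following statement about $C$ and $\gamma$:

> there is an ordinal $\kappa$ and a set-indexed family of classes that reflects to $\kappa$, contains the first $\gamma$ sections of $C$, and has every subset of $V_\kappa$ among its traces.

This is expressible in $V_{\delta+1}$, since a set-indexed family of classes is coded by one class. In $V_{\mu+1}$ it is true of $j(C)$ and $\gamma$, as witnessed by $\kappa=\delta$ and the family $\{j(B):B\subseteq V_\delta\}$. Indeed, this family is indexed by $V_{\delta+1}\in V_\mu$, the map $j$ commutes with definitions that use parameters from $V_\delta$, and $j(B)\cap V_\delta=B$.

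By elementarity, the statement is true of $C$ and $\gamma$ in $V_{\delta+1}$. So $\mathcal C$ is extended by a full one-element fan, and Lemma 8 applies. $\dashv$

## 6 Models from ultrafilters

For weak omniscience we need a different idea. We first build a topological model with a constant domain, and then convert it into a standard model by means of elementary submodels.

### 6.1 The space

Let $\delta$ be measurable, and let $U$ be a non-principal $\delta$-complete ultrafilter on $\delta$. Let $T$ be the tree of finite sequences from $\delta$. Call $b\subseteq T$ *coherent* if, for all $s\in T$,
$$s\in b\quad\text{iff}\quad\{\alpha:s^\frown\alpha\in b\}\in U.$$
These are the clopen sets of the familiar tree topology determined by $U$. They form a field of sets $\mathbb B$, closed under intersections of fewer than $\delta$ sets. Each cone $T_s=\{t:s\subseteq t\}$ is coherent, and each non-empty coherent set has $\delta$ members.

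Let $Y$ be the space of all $\delta$-complete ultrafilters on $\mathbb B$, with basic clopen sets $[b]=\{p:b\in p\}$. Each $s\in T$ gives a point $\dot s=\{b:s\in b\}$.

**Lemma 9.** In $Y$, an intersection of fewer than $\delta$ open sets is open, and the closure of an open set is open.

*Proof.* The first claim follows from the $\delta$-completeness of the points. For the second, let $O=\bigcup_i[b_i]$. Let $c$ be the least subset of $T$ that includes every $b_i$ and contains $s$ whenever it contains $U$-many immediate successors of $s$. The members of $c$ that have $U$-many immediate successors in $c$ satisfy these same two closure conditions, and hence exhaust $c$. So $c$ is coherent, and it is the least coherent set that includes every $b_i$.

The closed set $[c]$ includes $O$. Conversely, let $p\in[c]$ and $b\in p$. Then $b$ meets some $b_i$, for otherwise its complement would include $c$. If $s\in b\cap b_i$, then $\dot s\in[b]\cap O$. So $[c]$ is the closure of $O$. $\dashv$

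We now use the usual topological semantics for intuitionistic logic (Rasiowa and Sikorski 1963), writing $\|\varphi\|$ for the open set assigned to $\varphi$. The object variables range over $V_\delta$, and atomic formulas about sets have value $Y$ or $\emptyset$ according to their truth. The property variables range over the set $\mathcal P$ of all functions from $V_\delta$ to open sets, with $\|Fx\|=F(x)$.

**Lemma 10.** Comprehension for all formulas, De Morgan's law, and (DP) have value $Y$.

*Proof.* Comprehension is witnessed by the function $x\mapsto\|\varphi(x)\|$. De Morgan's law holds because $\|\neg\varphi\|$ is the complement of the closure of $\|\varphi\|$, and so is clopen.

For (DP), let $p\in[b]\subseteq\|\mathrm{ED}(F)\|$, and put $y=\{x:p\in F(x)\}$. Suppose $y$ has $\delta$ distinct members $x_\xi$. Choose $b_\xi\in p$ with $b_\xi\subseteq b$ and $[b_\xi]\subseteq F(x_\xi)$, and choose distinct $s_\xi\in b_\xi$. Passing to a subsequence of length $\delta$, we may assume that the $s_\xi$ have the same length. Their cones are then pairwise disjoint.

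Define $H(x_\xi)=[T_{s_\xi}]$, and $H(x)=\emptyset$ for all other $x$. The values of $H$ are clopen, so $\|\mathrm{ID}(H)\|=Y$. Let
$$O=\|\exists x(Fx\wedge Hx)\|,\qquad q=\{c\in\mathbb B:\{\xi:s_\xi\in c\}\in U\}.$$
Then $q$ is a point of $[b]$. It is not in $O$, because each cone $T_{s_\xi}$ contains just one of the chosen sequences. But every neighborhood of $q$ contains some $\dot s_\xi$, and $\dot s_\xi\in O$. So $q$ lies neither in $O$ nor in the interior of its complement. This contradicts $q\in\|\mathrm{ED}(F)\|$.

Hence $y$ has fewer than $\delta$ members, and $y\in V_\delta$. Apply $\mathrm{ED}(F)$ to the property of not belonging to $y$. Since $p\notin\|\exists x(Fx\wedge x\notin y)\|$, we obtain $p\in\|\neg\exists x(Fx\wedge x\notin y)\|$. Intersect this open set with all the $F(x)$ for $x\in y$. By Lemma 9, the result is a neighborhood of $p$, and it is included in $\|\forall x(x\in y\leftrightarrow Fx)\|$. $\dashv$

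### 6.2 From points to stages

Fix an ordinal $\theta$ of cofinality at least $\delta$ such that $V_\theta$ contains $H_{\delta^+}$, $Y$, its topology, $\mathcal P$ and the valuation $\|\cdot\|$. A *hull* is a small $X\prec V_\theta$ that contains these objects and has $X\cap V_\delta=V_\kappa$ for some $\kappa<\delta$. It is *full* if every subset of $V_\kappa$ is the trace of a class in $X$. As $\delta$ is inaccessible, every small subset of $V_\theta$ is included in a hull.

**Lemma 11.** If $\delta$ is also subcompact, every small subset $S$ of $V_\theta$ is included in a full hull.

*Proof.* We may assume that $S$ contains the objects just listed. Let $e$ map an ordinal below $\delta$ onto $S$. Let $f_n$, for $n<\omega$, be Skolem functions for $(V_\theta,\in,e)$, with $e$ as a constant, closed under composition. Put
$$B=\{\langle n,\vec x,y\rangle\in H_{\delta^+}:f_n(\vec x)=y\}.$$
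Take $\pi:(H_{\kappa^+},\in,A)\to(H_{\delta^+},\in,B)$ as in the definition of subcompactness. Then $\pi(\kappa)=\delta$, $\kappa$ is inaccessible, and $\pi$ is the identity on $V_\kappa$.

Let $X$ be the closure of $\operatorname{ran}\pi$ under the $f_n$. It is small, and $X\prec V_\theta$. By the choice of $B$, we have $X\cap H_{\delta^+}=\operatorname{ran}\pi$. So $X\cap V_\delta=V_\kappa$, and each $Z\subseteq V_\kappa$ is the trace of $\pi(Z)\in X$. Finally, the domain of $e$ belongs to $X\cap\delta=\kappa$ and is therefore included in $X$. Hence $S\subseteq X$. $\dashv$

Fix a family of hulls such that every small subset of $V_\theta$ is included in one of them. The stages are the pairs $w=(p,X)$, with $X$ in the family and $p\in X\cap Y$. Let $O_w$ be the intersection of all open sets in $X$ that contain $p$. By Lemma 9, $O_w$ is a neighborhood of $p$. Define:

- $(p,X)\leq(q,X')$ iff $X\subseteq X'$ and $q\in O_{(p,X)}$;
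- $V_{\kappa_w}=X\cap V_\delta$ and $P_w=X\cap\mathcal P$;
- $F_w=\{x\in V_{\kappa_w}:p\in F(x)\}$.

This is a standard structure. Extensions grow because $F(x)\in X$ whenever $F,x\in X$.

**Lemma 12.** For $\varphi$ with parameters from $w=(p,X)$, we have $w\Vdash\varphi$ iff $p\in\|\varphi\|$.

*Proof.* We argue by induction, noting that $\|\varphi\|\in X$. The cases of atomic formulas, $\wedge$ and $\vee$ are immediate. For an existential quantifier of either sort, if $p\in\|\exists x\,\psi\|$, then $p\in\|\psi(a)\|$ for some $a$. Since $p\in X$, elementarity provides such an $a$ in $X$. The converse is immediate.

Let $\varphi$ be a conditional or a universal generalization. (Negation is a special conditional.) If $p\in\|\varphi\|$, then the point of every later stage lies in $\|\varphi\|$, so the induction hypothesis gives $w\Vdash\varphi$.

Suppose instead that $p\notin\|\varphi\|$. If $\varphi$ is $\psi\to\chi$, the neighborhood $O_w$ contains a point $q\in\|\psi\|\setminus\|\chi\|$. If $\varphi$ is $\forall x\,\psi$, of either sort, it contains a point $q\notin\|\psi(a)\|$ for some $a$. Choose a hull $X'$ from the family that includes $X$ and contains $q$ and, where relevant, $a$. Then $(q,X')\geq w$. By the induction hypothesis, this stage shows that $w$ does not force $\varphi$. $\dashv$

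*Proof of Theorem 2(c) and the second half of Theorem 3(c).* By Lemmas 10 and 12, the structure is a standard model of SP with De Morgan's law and unrestricted comprehension. For ID $F$, the statement $\forall xFx$ is equivalent to $\neg\exists x\neg Fx$, so (WO) follows. A formula without property variables has value $Y$ or $\emptyset$ according to its truth in $V_\delta$. So the model satisfies ZFC and excluded middle for such formulas. All this requires only that $\delta$ be measurable.

If $\delta$ is subcompact as well, Lemma 11 allows us to use only full hulls. Given a stage $w=(p,X)$ and $A\subseteq V_{\kappa_w}$, choose a class $B\in X$ with trace $A$. The function with value $Y$ on $B$ and $\emptyset$ elsewhere belongs to $P_w$, is ID at $w$, and has extension $A$ there. So the model is full. $\dashv$

## 7 Concluding summary

Cantor's domain principle, in Linnebo's formulation, forbids us to treat quantification over the universe as classical. We have found that this prohibition is compatible with all of classical first-order set theory. It is even compatible with De Morgan's law for every formula. But in standard models it has substantial consequences:

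1. the generable sets eventually satisfy ZFC;
2. determination branches irrevocably;
3. given fullness, lesser omniscience yields Shelah cardinals, and hence projective determinacy;
4. given fullness, weak omniscience yields subcompact cardinals.

In (3) and (4), both assumptions are needed. Fullness without omniscience is compatible with $V=L$, by Theorem 2(a). Either principle of omniscience without fullness requires at most a measurable cardinal, by Theorem 3(c).

The results have three limitations. First, like the theorem of Zermelo (1930) that the full models of second-order set theory have inaccessible height, the lower bounds are semantic. I have not claimed that SP + (WO) proves the existence of large cardinals. Second, the models of §5 are only shown to satisfy predicative comprehension. Third, although the bounds separate the principles, they do not coincide. The exact strength of a full standard model lies between Shelah and 1-extendible cardinals for (LO), and between subcompact and measurable subcompact cardinals for (WO).

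A strict potentialist who accepts the full standard semantics thus has a new route to large cardinals. She cannot hold that every existential generalization of an ID property is either true or false. But if she holds this of the universal generalizations, then there are subcompact cardinals among the sets that she can already generate.
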